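\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\DC}{\operatorname{DC}}

\begin{document}
\title{\textbf{Motivating a Monopolist to Wait:\\ The Optimal Smart Contract for a Durable Good}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A durable-good seller faces a buyer whose value is high or low. She can deploy a dynamic contract that stores the buyer's messages, but she can replace it in any period. Brzustowski, Georgiadis-Harris and Szentes (2023) show that her best equilibrium payoff is bounded away from the low value. This leaves open what the optimal contract is and whether other equilibria are Coasian. We answer both questions for contracts whose announcements are public. For every prior and every discount factor, an equilibrium exists and all equilibria give the seller the same payoff, which an explicit recursion determines. The optimal contract serves the low type at a deadline. Until then it serves a reserve of high types at a rate that leaves the seller just willing to keep it. Whenever the static monopoly profit exceeds the low value, the Coase conjecture fails in \emph{every} equilibrium.

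\medskip\noindent\textbf{Keywords:} Coase conjecture, smart contracts, limited commitment, time lotteries
\end{abstract}

\section{Introduction}
A monopolist can charge a high price today only if buyers expect her to hold out tomorrow. This paper asks how long a contract can make her hold out when she is free to abandon it.

Consider a seller (she) who hands the sale of an asset to a computer program. The buyer (he) tells the program his value in confidence, and the program decides when to sell and at what price. The seller cannot read its records, but she can switch it off and install another. She has one reason to leave it running: it may know that the buyer's value is high, and switching it off destroys that knowledge.

Which program should she write, and how much does she earn? Could the buyer defeat it simply by expecting her to switch it off? Two difficulties stand in the way. The problem is circular, because what tempts the seller to replace a contract is the payoff from the best new one. Expectations may also be self-fulfilling. If the buyer lies, the records are worthless and the seller abandons the contract, which justifies the lie.

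We work in the two-value model of Brzustowski, Georgiadis-Harris and Szentes (2023), henceforth BGS, with public announcements (Section \ref{sec:model}). The main result, Proposition \ref{prop:main}, determines the seller's payoff and the timing of trade in every equilibrium. Both are those of a \emph{deadline contract} (Section \ref{sec:deadline}). A buyer who reports the high value $H$ gets one chance at a discount. If he misses it, he joins a \emph{reserve} and later pays $H$ at a random date. A buyer who reports the low value $L$ waits until the deadline and pays $L$. At each date, the reserve is just large enough to keep the seller from starting over.

Uniqueness follows from two bounds (Section \ref{sec:unique}). A floor on what the seller can secure limits the delay that any contract can sustain, and so caps her payoff. A cap on her payoff from starting over lets her sustain delay, and so raises the floor. For the second step we design an audit that rules out self-fulfilling lies at arbitrarily small cost. Each round of the argument adds one period to the deadlines she can secure.

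We then let offers become frequent (Section \ref{sec:limit}). For moderate priors the limit payoff has a closed form. For high priors the seller is tempted to screen the buyer again, and her payoff approaches $H$ only logarithmically. Table \ref{tab:summary} places the result among earlier ones.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|c|}\hline
\textbf{Seller's instruments}&\textbf{Limit payoff}&\textbf{Example}\\\hline
Prices or one-period mechanisms&$L$&$1$\\
Smart contracts (BGS)&above $L$ in the best equilibrium&$>1$\\
Smart contracts (this paper)&$\pi^*(\mu)$ in every equilibrium&$1.2$\\
Full commitment&$\mu H$&$1.6$\\\hline
\end{tabular}
\caption{The seller's payoff with frequent offers when the high value has probability $\mu>L/H$. The example is $L=1$, $H=2$, $\mu=0.8$.}\label{tab:summary}
\end{table}

The method comes from Liu (2021), who studies a principal trying to keep an uninformed agent from quitting. Liu represents a policy as a lottery over stopping times, measures time in units of the discount factor, and imposes an obedience constraint at each date. Jensen's inequality then identifies when a deadline is optimal, and binding obedience constraints produce a calibrated Poisson rate. Here the seller takes the agent's place: she is uninformed, and she quits by replacing the contract. The new feature is that her payoff from quitting is the value of the problem being solved.

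\subsection{Related Literature}
The conjecture of Coase (1972) was established for price offers by Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986). Doval and Skreta (2024) show that with two values it survives arbitrary one-period mechanisms.

The closest paper is BGS. The game is theirs, as is the insight that unserved high types give the seller a reason to keep a contract. They bound the best equilibrium payoff from below, whereas we compute the payoff in all equilibria. Our formulation is narrower than their most general one in two respects. Contracts do not give the seller private information, and Bayes' rule continues to apply after she deviates.

Lomys and Yamashita (2022) study a seller assisted by a mediator. Their seller-optimal outcome already features an initial discount, a high price afterwards, and a deadline, so we do not claim this shape as new. Their problem is closely related to the first round of our argument, in which the seller's only temptation is to sell at $L$. Our seller can also dismiss the intermediary and design a new one. This constrains her further at high priors, and it is also what makes her payoff unique.

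The link between discounting and attitudes toward time lotteries, on which Liu (2021) builds, appears in Ely and Szydlowski (2020). Our audit adapts the idea of Abreu and Matsushima (1992) of splitting a decision into many small pieces and fining the first false report. Their designer collects the fines and can commit to outcomes. We have no third party, and the designer is a player who can walk away.

Section \ref{sec:model} describes the game and Section \ref{sec:deadline} states the solution. Section \ref{sec:unique} develops the two bounds, Section \ref{sec:limit} takes the limit, and Section \ref{sec:concl} discusses what remains open. Proofs are collected in Appendix \ref{app}.

\section{Model}\label{sec:model}
The seller owns one unit of a good that is worthless to her. The buyer privately knows his value $v\in\{L,H\}$, where $0<L<H$ and $\Delta\equiv H-L$. The prior probability of $H$ is $\mu\in(0,1)$. Periods are $t=0,1,\dots$, and the common discount factor is $\delta\in(0,1)$. A sale at date $\tau$ and price $p$ ends the game, with payoffs $\delta^\tau p$ and $\delta^\tau(v-p)$. Without a sale both payoffs are zero. Prices lie in $[-P,P]$ for an arbitrary $P\ge H$.

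\begin{Def}[Contract]
In each period in which a \emph{contract} is in force:
\begin{enumerate}
\item The buyer sends it a private message. One available message, \emph{decline}, rules out a sale in that period.
\item The contract publishes a prompt, and the seller publicly replies.
\item The contract either sells the good at some price or publishes a signal. The signal may declare that the contract has expired.
\end{enumerate}
Each step has finitely many possibilities. The contract's moves may be random, and may depend on everything sent or published since it was deployed.
\end{Def}

At the start of a period the seller either retains the contract in force or publicly deploys any new one. The records of a replaced or expired contract are lost. A posted price is a contract that expires after one period.

An \emph{equilibrium} is a perfect Bayesian equilibrium. Strategies are sequentially rational. The seller's belief about the buyer's value and past messages is unaffected by her own moves. It is updated by Bayes' rule after every event that has positive probability under her previous belief and the buyer's strategy. She mixes over at most countably many contracts at a time.

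A \emph{history} means a public history at the start of a period. It is \emph{open} if no contract is in force, as at date zero. A \emph{deployment} is a history followed by the choice of a new contract, on or off the equilibrium path. We write $\Pi$ for the seller's continuation payoff. At an open history or a deployment, the buyer's continuation payoff depends only on his value, and we write it as $U_v$.

\begin{Lem}\label{lem:basic}
In every equilibrium:
\begin{enumerate}
\item $\Pi\ge L$ at every history. For each $\epsilon>0$, $\Pi\ge H-\epsilon$ at all histories where the belief in $H$ is sufficiently close to one.
\item At every open history, $0\le U_L\le U_H\le H-\Pi\le\Delta$.
\item At every open history with belief below $L/H$, $(\Pi,U_L,U_H)=(L,0,\Delta)$.
\end{enumerate}
\end{Lem}

\section{Deadline Contracts}\label{sec:deadline}
It is convenient to give the low type mass one and the high type mass $z\equiv\mu/(1-\mu)$. Immediate trade then creates surplus $Hz+L$. Call $x=\mathbb E[\delta^\tau\mid v=L]$ the \emph{speed} of trade with the low type. The high type can imitate him, and so must receive a rent of at least $\Delta x$. The seller weighs this rent against the surplus destroyed in making a low speed credible.

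\subsection{The Cost of Delay}
Define the \emph{cost of delay} $K$ and the \emph{reserve} $a$ on $(0,1]$ by $K(x)=L(1-x)$ for $x\in[\delta,1]$ and
\begin{equation}\label{eq:K}
K(\delta x)=\delta K(x)+(1-\delta)\bigl(L+Ha(x)\bigr),\qquad
a(x)=\max_{x\le y\le1}\frac{K(x)-K(y)}{\Delta y}.
\end{equation}
The values of $K$ on $[\delta^j,1]$ determine its values on $[\delta^{j+1},1]$, so no fixed point needs to be found.

To interpret \eqref{eq:K}, suppose that the remaining speed is $x$ and that a mass $A$ of high types is unserved. The contract has already identified them and owes them no rent. Keeping it therefore costs the seller $K(x)$ relative to the full surplus. Starting over with speed $y$ costs $\Delta Ay+K(y)$. The smallest $A$ that deters every restart is $a(x)$. The first equation adds one period of waiting for the low type and the reserve.

For $m\in\{0,1,\dots\}$, let $K_m$ and $a_m$ solve the same recursion with the added restriction $y\ge\delta^m$. They describe a seller who can restart with at most $m$ periods of delay. Set $K_\infty=K$, $a_\infty=a$, and
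\[
\Lambda_m(z)\equiv\min_{0<x\le1}\{\Delta zx+K_m(x)\}.
\]

\begin{Lem}\label{lem:K}
For $m\in\{0,1,\dots,\infty\}$, the functions $K_m$ and $a_m$ are continuous, convex and strictly decreasing. The function $K_m$ has a kink at $\delta$, tends to infinity as $x\to0$, and equals $K$ for $x\ge\delta^{m+1}$. Moreover, $\Lambda_\infty(a(x))=K(x)$, and
\begin{equation}\label{eq:feas}
a(x)\le(1-x)z\quad\text{whenever $x$ minimizes $\Delta zy+K(y)$ over $y\in[x,1]$.}
\end{equation}
\end{Lem}

\subsection{Calibrated Sales}
Fix $x\in(0,1]$ with $a(x)\le(1-x)z$. Let $x_t=x/\delta^t$, and let $n\ge0$ be the date at which $x_n\in(\delta,1]$. Put $A_0=z$, $A_t=a(x_t)$ for $1\le t\le n$, and $A_{n+1}=0$. Let $q_t=1-A_{t+1}/A_t$, with $q_t=1$ if $A_t=0$.

\begin{Def}[Deadline contract]
Under $\DC(x)$, the buyer reports his value in period $0$, and declining counts as reporting $L$.
\begin{enumerate}
\item After report $H$, an unsold good is sold in period $t\le n$ with probability $q_t$. The price is $H-\Delta x/q_0$ in period $0$ and $H$ afterwards. If this buyer later declines, he is \emph{exposed}: the contract publishes his report and expires.
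\item After report $L$, there is no sale before period $n$. In period $n$ the good is sold at price $L$ with probability $(x_n-\delta)/(1-\delta)$.
\end{enumerate}
The contract reveals nothing else and expires after period $n$.
\end{Def}

A low type who is not served in period $n$ buys at $L$ in period $n+1$, so his speed is $x$. Since $q_0\ge x$, no price is below $L$. If the buyer complies and the seller retains the contract, she earns
\[
w(\mu,x)\equiv\mu(H-\Delta x)+(1-\mu)\bigl(L-K(x)\bigr).
\]

\subsection{Optimal Contract}
\begin{Prop}\label{prop:main}
For every $\mu,\delta\in(0,1)$, an equilibrium exists. In every equilibrium:
\begin{enumerate}
\item The seller's payoff is $\pi(\mu)\equiv\max_{0<x\le1}w(\mu,x)$.
\item For some maximizer $x$, the low type earns zero, the high type earns $\Delta x$, and each type's date of trade is distributed as under $\DC(x)$.
\end{enumerate}
\end{Prop}

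The seller may use contracts that question the buyer repeatedly, release information gradually, or ration the low type forever. None does better than a deadline contract. The reason is that $K$ is convex in the discount factor. Serving some low types early means that others must wait longer, and long waits need disproportionately large reserves. The best time lottery is therefore the least risky one, which is concentrated on at most two adjacent dates.

\section{Uniqueness}\label{sec:unique}
Fix an equilibrium. Say that the seller \emph{secures level $m$} if, at every history, $\Pi\ge w(\nu,y)$ for all speeds $y\ge\delta^m$, where $\nu$ is her current belief. By Lemma \ref{lem:basic}, she secures level $0$. Securing all finite levels is the same as securing level $\infty$.

\subsection{Time Lotteries}
A floor on the seller's payoff gives an obedience constraint at every date. Together these constraints cap the value of any new contract.

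\begin{Lem}[Cap]\label{lem:cap}
Suppose that the seller secures level $m\le\infty$. At any open history or deployment with belief $\nu<1$ and odds $z=\nu/(1-\nu)$,
\[
\Pi\le(1-\nu)\bigl(Hz+L-\Lambda_m(z)\bigr).
\]
If $m=\infty$ and equality holds, continuation play is as described in part 2 of Proposition \ref{prop:main}, with $\nu$ as the prior.
\end{Lem}

\subsection{Audits}
A deadline contract with $m+1$ periods of delay has at most $m$ periods left when the seller first reconsiders it. The cap then shows that a slightly larger reserve makes her strictly prefer to retain it, provided that lies are rare.

\begin{Lem}[Rare lies do not pay]\label{lem:rare}
Suppose that the seller secures level $m<\infty$. Fix a history with belief $\nu\in(0,1)$ and odds $z$, a speed $x\in[\delta^{m+1},\delta]$ with $a(x)\le(1-x)z$, and $\epsilon>0$. There are a contract $S$ and a number $\eta\in(0,1)$ with the following properties. The contract begins with a report of $H$ or $L$, and declining is equivalent to reporting $L$. If $S$ starts at this history and the report is false with probability at most $\eta$, then:
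\begin{enumerate}
\item Each type earns strictly more in $S$ from a true report than from a false one.
\item The seller earns at least $w(\nu,x)-\epsilon$ in $S$.
\end{enumerate}
The same holds when $S$ is a publicly announced branch of a larger contract, drawn independently of the buyer's message.
\end{Lem}

Frequent lies could still be self-fulfilling. To exclude them, the seller asks for $N$ reports and runs $S$ on one drawn at random. With small probability the contract holds an audit instead. She then names one report, and the buyer is fined if it disagrees with a separate declaration that he has a strict incentive to make truthfully. She is rewarded most for naming the \emph{first} report that is frequently false. That report matters with probability below $1/N$, so a small fine deters the lie. The fine must stay the same size while her reward shrinks with the index. We achieve this by levying it as a small chance of one period's delay.

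\begin{Lem}[Floor]\label{lem:floor}
If the seller secures level $m<\infty$, she secures level $m+1$.
\end{Lem}

By induction she secures level $\infty$, where the floor and the cap coincide. Audits need not occur on the equilibrium path. Their availability is what eliminates other payoffs.

\section{Frequent Offers}\label{sec:limit}
As $\delta\to1$, recursion \eqref{eq:K} becomes
\begin{equation}\label{eq:k}
-xk'(x)=L-k(x)+\frac H\Delta\max_{x\le y\le1}\frac{k(x)-k(y)}{y},\qquad k(1)=0.
\end{equation}
Let $\bar z\equiv(L/\Delta)(H/\Delta)^{H/L}$.

\begin{Prop}\label{prop:limit}
Equation \eqref{eq:k} has a unique solution. As $\delta\to1$, the seller's equilibrium payoff converges to
\[
\pi^*(\mu)=\max_{0<x\le1}\bigl\{\mu(H-\Delta x)+(1-\mu)(L-k(x))\bigr\}.
\]
\begin{enumerate}
\item If $\mu\le L/H$, then $\pi^*(\mu)=L$. Otherwise $L<\pi^*(\mu)<\mu H$.
\item If $L/\Delta<z\le\bar z$, then
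\begin{equation}\label{eq:closed}
\pi^*(\mu)=H\Bigl[1-(1-\mu)\bigl(\Delta z/L\bigr)^{L/H}\Bigr].
\end{equation}
\item If $z>\bar z$, then $\pi^*(\mu)$ is strictly below the right side of \eqref{eq:closed}. As $\mu\to1$, the shortfall $H-\pi^*(\mu)$ is of exact order $1/\log\frac1{1-\mu}$.
\end{enumerate}
\end{Prop}

In the range of part 2, the belief after the first period is at most $L/H$, so the seller's only temptation is to sell at $L$. With interest rate $r$, sales from the reserve arrive at the constant rate $rL/\Delta$, and the extra $\Delta$ from these sales just pays the interest on $L$. This is the counterpart of Poisson disclosure in Liu (2021). In the range of part 3, the reserve is so large that she would like to screen it again. Each further high type then adds to the temptation that he is meant to offset.

\section{Conclusion}\label{sec:concl}
With two values and public announcements, smart contracts give a definite prediction. The seller keeps part of her monopoly profit in every equilibrium, and the low type trades at a deadline. Her freedom to write a new contract both limits that payoff and protects it from pessimistic expectations.

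We have not treated contracts that inform the seller privately. With them, the choice of a new contract becomes a signal, and our bounds do not apply as stated. We have also not treated more than two values, where the cost of delay would depend on several speeds at once.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.

Brzustowski, T., A. Georgiadis-Harris and B. Szentes (2023). Smart contracts and the Coase conjecture. \emph{American Economic Review} 113, 1334--1359.

Coase, R. H. (1972). Durability and monopoly. \emph{Journal of Law and Economics} 15, 143--149.

Doval, L. and V. Skreta (2024). Optimal mechanism for the sale of a durable good. \emph{Theoretical Economics} 19, 865--915.

Ely, J. C. and M. Szydlowski (2020). Moving the goalposts. \emph{Journal of Political Economy} 128, 468--506.

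Fudenberg, D., D. Levine and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. Roth (ed.), \emph{Game-Theoretic Models of Bargaining}. Cambridge University Press.

Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

Gul, F., H. Sonnenschein and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. \emph{Journal of Economic Theory} 39, 155--190.

Liu, C. (2021). Motivating effort with information about future rewards. arXiv:2110.05643, revised December 2025.

Lomys, N. and T. Yamashita (2022). A mediator approach to mechanism design with limited commitment. Working paper.\par}

\appendix
\section{Proofs}\label{app}
\subsection{Proofs for Section \ref{sec:model}}
\begin{proof}[Proof of Lemma \ref{lem:basic}]
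Consider an open history or a deployment, and let $x^v=\mathbb E[\delta^\tau\mid v]$, with dates counted from there. Each type can decline forever or imitate the other. Hence
\begin{equation}\label{eq:IC}
U_L\ge0,\qquad U_L+\Delta x^L\le U_H\le U_L+\Delta .
\end{equation}
Type $v$'s expected discounted payment is $vx^v-U_v\le v-U_v\le H-U_H$, so $\Pi\le H-U_H$. Part 2 therefore follows from part 1.

For part 1 we adapt the usual argument from bargaining with price offers. Let $\underline\Pi$ be the infimum of $\Pi$ over all histories. It is nonnegative, since the seller can post nonnegative prices forever. Suppose she posts $p\in[0,(1-\delta)L+\delta\underline\Pi)$ and it is refused with positive probability. Some type $v$ in the support of the posterior then pays at least $\underline\Pi$ in the continuation. His refusal requires $v-p\le\delta(v-\underline\Pi)$, which contradicts the choice of $p$. So $p$ is accepted. This gives $\underline\Pi\ge(1-\delta)L+\delta\underline\Pi$, and hence $\underline\Pi\ge L$.

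Next, let $\Pi_\epsilon$ be the smaller of $H$ and the infimum of $\Pi$ over histories with belief at least $1-\epsilon$. Let $\Pi_0=\lim_{\epsilon\downarrow0}\Pi_\epsilon$. Suppose the seller posts $p\in[0,(1-\delta)H+\delta\Pi_\epsilon)$ at belief $\nu$. A refusal of positive probability cannot leave a posterior of at least $1-\epsilon$, since that would require $H-p\le\delta(H-\Pi_\epsilon)$. So refusal has probability at most $(1-\nu)/\epsilon$. Letting $\nu\to1$ gives $\Pi_0\ge(1-\delta)H+\delta\Pi_\epsilon$, and letting $\epsilon\to0$ gives $\Pi_0=H$.

For part 3, at belief $\nu$, \eqref{eq:IC} yields
\[
L\le\Pi\le\nu Hx^H+(L-\nu H)x^L-U_L .
\]
If $\nu<L/H$, this forces $x^L=1$, $U_L=0$ and $\Pi=L$. Then \eqref{eq:IC} gives $U_H=\Delta$.
\end{proof}

\subsection{Proofs for Sections \ref{sec:deadline} and \ref{sec:unique}}
\begin{proof}[Proof of Lemma \ref{lem:K}]
Suppose $K_m$ is continuous, convex and strictly decreasing on $[\delta^j,1]$, as it is for $j=1$. For $x$ in this interval, the maximum defining $a_m(x)$ may be taken over the fixed set $y\in[\delta^{\min\{j,m\}},1]$. This is because $y<x$ gives a negative value and $y=1$ a nonnegative one. Hence $a_m$ is continuous, convex and strictly decreasing on $[\delta^j,1]$. By \eqref{eq:K}, so is $K_m$ on $[\delta^{j+1},\delta]$.

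The two definitions of $K_m(\delta)$ agree because $K_m(1)=a_m(1)=0$. Since $a_m\ge K_m/\Delta$, the left derivative of $K_m$ at $\delta$ is at most $-L-(1-\delta)HL/(\delta\Delta)$. The right derivative is $-L$. This gives the kink and completes the induction.

The bound $a_m\ge K_m/\Delta$ also gives $K_m(\delta x)\ge K_m(x)+(1-\delta)L$, so $K_m$ diverges at zero. The restriction $y\ge\delta^m$ is vacuous for $x\ge\delta^m$, so $K_m=K$ for $x\ge\delta^{m+1}$.

By the definition of $a$, we have $\Delta a(x)y+K(y)\ge K(x)$ for all $y$, with equality for some $y$. Thus $\Lambda_\infty(a(x))=K(x)$. Finally, under the hypothesis of \eqref{eq:feas},
\[
\frac{K(x)-K(y)}{\Delta y}\le z\Bigl(1-\frac xy\Bigr)\le z(1-x)\qquad\text{for }y\in[x,1].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
Count dates from the given history. Let $A_t$ and $B_t$ be the masses of high and low types unserved at the start of period $t$, summed over public histories, with $A_0=z$ and $B_0=1$. The surplus realized from period $t$ on, discounted to $t$, is $HA_t+LB_t-D_t$, where $D_t\ge0$ satisfies
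\begin{equation}\label{eq:D}
D_t=(1-\delta)(HA_{t+1}+LB_{t+1})+\delta D_{t+1}.
\end{equation}
The buyer's continuation payoff is never negative, so the seller receives at most this surplus. Her floor $w(\cdot,y)$ is affine in her belief, so it can be summed over the histories of period $t$. This gives the obedience constraints
\begin{equation}\label{eq:obey}
D_t\le\Delta yA_t+K(y)B_t\qquad\text{for all $t\ge1$ and all speeds $y\ge\delta^m$.}
\end{equation}

Whenever $B_t>0$, define
\[
b_t=B_{t+1}/B_t,\qquad x_t=\mathbb E[\delta^{\tau-t}\mid v=L,\ \tau\ge t],\qquad \xi_t=K_m^{-1}(D_t/B_t).
\]
We claim that $\xi_t\le x_t$. If $b_t=0$, then $x_t=1$ and the claim is clear. If $b_t>0$, constraint \eqref{eq:obey} at $t+1$ implies $A_{t+1}\ge B_{t+1}a_m(\xi_{t+1})$. Substitute this into \eqref{eq:D}, apply the recursion, and use Jensen's inequality with $K_m(1)=0$:
\begin{equation}\label{eq:jensen}
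K_m(\xi_t)\ge b_tK_m(\delta\xi_{t+1})\ge K_m\bigl(1-b_t+b_t\delta\xi_{t+1}\bigr).
\end{equation}
Since $K_m$ is decreasing and $x_t=1-b_t+b_t\delta x_{t+1}$,
\[
\xi_t-x_t\le\delta b_t(\xi_{t+1}-x_{t+1}).
\]
These differences are bounded, so iterating proves the claim.

In particular, $x_0>0$ and $D_0\ge K_m(x_0)$. By \eqref{eq:IC},
\[
\frac{\Pi}{1-\nu}=Hz+L-D_0-zU_H-U_L\le Hz+L-K_m(x_0)-\Delta zx_0-(1+z)U_L .
\]
This gives the cap.

Suppose that $m=\infty$ and the cap is attained. Then $U_L=0$, $U_H=\Delta x_0$, the speed $x_0$ is optimal, and $\xi_0=x_0$. By induction, $\xi_t=x_t$ whenever $B_t>0$, and each inequality used to obtain \eqref{eq:jensen} is tight. So $A_{t+1}=B_{t+1}a(x_{t+1})$ whenever $b_t>0$.

Let $n$ be the first date with $b_n<1$, which exists because $x_0>0$. If $b_n=0$, then $D_n=0$ and all trade is complete by date $n$. If $b_n>0$, equality in Jensen's inequality makes $K$ affine on $[\delta x_{n+1},1]$. The kink at $\delta$ then forces $x_{n+1}=1$, so $A_{n+1}=B_{n+2}=0$. In both cases $x_t=x_0/\delta^t$ for $t\le n$ and $x_n\in(\delta,1]$. The dates of trade are those of $\DC(x_0)$.
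\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rare}]
Define $n\ge1$ and $x_t$ as for $\DC(x)$, so that $x_t\ge\delta^m$ for $1\le t\le n$.

\medskip\noindent\textbf{Step 1: A larger reserve.}
If $A>a(x_t)$, then $\Lambda_m(A)>K(x_t)$. Indeed, $\Delta Ay+K_m(y)>K(x_t)$ holds for $y\ge x_t$ by the definition of $a$, and for $y<x_t$ by monotonicity.

For reserves $A_1,\dots,A_n$, put
\[
D_n=K(x_n),\qquad D_t=\delta D_{t+1}+(1-\delta)(L+HA_{t+1})\quad(0\le t<n).
\]
The cost $D_t$ depends only on $A_{t+1},\dots,A_n$, and it equals $K(x_t)$ when each $A_s=a(x_s)$. Also $a(x_1)<a(x)\le(1-x)z$. Choose $A_1,\dots,A_n$ in this order, each above $a(x_t)$ and sufficiently close to it. We obtain
\begin{equation}\label{eq:strict}
(1-x)z>A_1>\dots>A_n>0,\qquad D_0<K(x)+\epsilon/2,\qquad D_t<\Lambda_m(A_t)\quad(1\le t\le n).
\end{equation}
Define $q_t$ from these reserves, with $A_0=z$ and $A_{n+1}=0$. Then $q_0>x$ and every $q_t>0$.

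\medskip\noindent\textbf{Step 2: The contract.}
For small $\gamma>0$, let $S$ modify the deadline contract as follows.
\begin{itemize}
\item After report $H$, period $0$ has a sale with probability $q_0$ at the price $p$ that solves $q_0(H-p)=\Delta x+2\gamma$. For small $\gamma$, $p>L$.
\item In each period $t=1,\dots,n$, a buyer who reported $H$ is exposed if he declines. Otherwise he is exposed with probability $\gamma$ and buys at $H-\gamma$ with probability $(1-\gamma)q_t$.
\item After report $L$, the period-$n$ price is $L-\gamma$ and the probability of sale is multiplied by $1-\gamma$.
\end{itemize}
We take $\gamma$ small, and then $\eta$ small given $\gamma$. Below, $o(1)$ denotes a quantity that can be made arbitrarily small by these choices. Call a history \emph{silent} if $S$ has been retained and there has been no sale or exposure.

\medskip\noindent\textbf{Step 3: Truthful buyers comply.}
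Suppose truthful high types do not decline before period $t$, where $1\le t\le n$. Their mass at the silent history $t$ is at least $(1-\gamma)^{t-1}A_t/2$ for small $\eta$. Whatever they do, a fraction of at least $\gamma$ is exposed if the seller retains $S$. The mass of exposed low types is at most $\eta/(1-\nu)$. So the belief after exposure tends to one as $\eta\to0$. By Lemma \ref{lem:basic}, both types' payoffs after exposure then tend to zero. Complying gives the high type at least $(1-\gamma)q_t\gamma$, so he complies. By induction this holds at every $t$.

After silent expiry, the mass of low types is at least $\gamma/2$ and that of high types is at most $\eta/(1-\nu)$. The belief is below $L/H$, so continuation payoffs are $(L,0,\Delta)$. A truthful low type therefore strictly prefers not to decline in period $n$.

\medskip\noindent\textbf{Step 4: The seller retains $S$.}
At the silent history $t\in\{1,\dots,n\}$, the masses of high and low types are $A_t+o(1)$ and $1+o(1)$. By Step 3, retaining $S$ until it expires yields total revenue of at least $HA_t+L-D_t-o(1)$. By Lemma \ref{lem:cap} and the continuity of $\Lambda_m$, any replacement yields at most $HA_t+L-\Lambda_m(A_t)+o(1)$. By \eqref{eq:strict}, she strictly prefers to retain $S$.

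Her payoff from the start of $S$ is thus at least $(1-\nu)(Hz+L-D_0-\Delta zx)-o(1)$. This proves part 2.

\medskip\noindent\textbf{Step 5: Reports.}
The high type earns at least $\Delta x+2\gamma$ by reporting $H$. By reporting $L$ he earns at most
\[
\delta^n\Bigl[\frac{x_n-\delta}{1-\delta}\,\Delta+\frac{1-x_n}{1-\delta}\,\delta\Delta+\gamma\Bigr]\le\Delta x+\gamma .
\]
The low type earns at least zero by reporting $L$. By reporting $H$ he loses $q_0(p-L)>0$ in period $0$. Afterwards he either buys at a loss or is exposed, and his payoff from exposure vanishes with $\eta$. This proves part 1.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:floor}]
Lemma \ref{lem:basic} covers beliefs $0$ and $1$. Fix a history with belief $\nu\in(0,1)$ and odds $z$, and let $x$ maximize $w(\nu,\cdot)$ on $[\delta^{m+1},1]$. Since $K$ is affine on $[\delta,1]$, we may take $x=1$ or $x\le\delta$. In the first case $w(\nu,x)=L$ and we are done. In the second, \eqref{eq:feas} lets us take $S$ and $\eta$ from Lemma \ref{lem:rare}, for any $\epsilon>0$.

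Consider the following contract, with parameters $\rho,\kappa,\varphi\in(0,1)$ and $N$. In the first period the buyer declines or sends $(r_0,\dots,r_N)\in\{L,H\}^{N+1}$. With probability $1-\rho$, the prompt announces a uniformly drawn $j\in\{1,\dots,N\}$, and the contract proceeds as $S$ with report $r_j$. Declining counts as $r_j=L$.

With probability $\rho$, the prompt announces an audit, and the seller replies with an index $k\in\{1,\dots,N\}$. Unless the buyer has declined, the probability of sale and the price are
\[
\bigl(1-\kappa,\ L+(1-\delta)\Delta/2\bigr)\ \text{ if }r_0=H,\qquad(\kappa,\ L)\ \text{ if }r_0=L .
\]
There is one adjustment. If $r_k\ne r_0$, the probability of sale is lowered by $\varphi$, and the price is reset so that the expected payment is lowered by $\varphi(\delta L-\eta^k)$. The contract then expires and reveals nothing more.

\medskip\noindent\textbf{Step 1: The declaration $r_0$ is truthful.}
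For each $k$, the payoffs after an audit without a sale satisfy $0\le U_L\le U_H\le\Delta$. Ignore the adjustment for the moment, and measure the buyer's audit payoff relative to $\delta U_v$. The high type gains at least $(1-\kappa)(1-\delta)\Delta/2$ from $r_0=H$, at most $\kappa\Delta$ from $r_0=L$, and nothing from declining. The low type loses $(1-\kappa)\bigl((1-\delta)\Delta/2+\delta U_L\bigr)$ from $r_0=H$ and $\kappa\delta U_L$ from $r_0=L$.

Fix $\kappa$ so small that
\[
\kappa<(1-\kappa)(1-\delta)/2\qquad\text{and}\qquad 2\kappa z/(1-\kappa)<L/\Delta .
\]
The adjustment changes payoffs by $O(\varphi)$, uniformly in $k$ and $N$. Fix $\varphi<\kappa$ so small that the above rankings stay strict and audit prices stay in $[0,H]$.

Changing $r_0$ has no effect outside the audit, and neither does replacing a decline by $(H,L,\dots,L)$. So the high type sends $r_0=H$, while the low type sends $r_0=L$ or declines.

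\medskip\noindent\textbf{Step 2: Payoffs in the audit.}
By Step 1, the odds after an audit without a sale are at most $2\kappa z/(1-\kappa)$, whichever index is named. The belief is thus below $L/H$, and continuation payoffs are exactly $(L,0,\Delta)$. Hence the adjustment changes the seller's payoff by
\[
-\varphi(\delta L-\eta^k)+\varphi\delta L=\varphi\eta^k,
\]
and it changes type $v$'s payoff by
\[
-\varphi v+\varphi(\delta L-\eta^k)+\varphi\delta(v-L)=-\varphi(1-\delta)v-\varphi\eta^k .
\]
Let $e_j$ be the probability that $r_j\ne v$. In the audit, the seller chooses $k$ to maximize $\eta^ke_k$.

\medskip\noindent\textbf{Step 3: All reports are truthful.}
Given a truthful $r_0$, the buyer's payoff is additively separable in $r_1,\dots,r_N$, and the audit never rewards a false $r_j$. If $e_j\le\eta$, Lemma \ref{lem:rare} makes a false $r_j$ strictly worse. So for each $j$, either $e_j=0$ or $e_j>\eta$.

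Suppose some $e_j$ is positive, and let $k$ be the first such index. Then $\eta^ke_k>\eta^{k+1}\ge\eta^je_j$ for all $j>k$, so the seller names $k$ with certainty. A false $r_k$ therefore costs the buyer at least $\rho\varphi(1-\delta)L$. It gains him at most $(H+2P)/N$, since his payoff in any branch lies in $[-P,H+P]$. For $N$ large the cost exceeds the gain. Then $e_k=0$, a contradiction.

Hence every $e_j$ is zero, and this contract gives the seller at least $(1-\rho)(w(\nu,x)-\epsilon)$. Since $\rho$ and $\epsilon$ are arbitrary, $\Pi\ge w(\nu,x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
In any equilibrium, Lemmas \ref{lem:basic} and \ref{lem:floor} show that the seller secures level $\infty$. So her payoff is at least $\pi(\mu)=(1-\mu)(Hz+L-\Lambda_\infty(z))$. Lemma \ref{lem:cap}, applied at date zero, gives the reverse inequality and part 2.

It remains to construct an equilibrium. As in the online appendix of BGS, we use auxiliary games to specify play after deviations. For $\nu<1$, let $X(\nu)$ be the set of maximizers of $w(\nu,\cdot)$. Put $X(1)=\{0\}$ and $\pi(1)=H$, and let $\DC(0)$ be the posted price $H$. By Lemma \ref{lem:K}, $\pi$ is continuous on $[0,1]$, and $X$ has nonempty convex values and a closed graph.

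\medskip\noindent\textbf{Step 1: Prescribed contracts.}
At each history with belief $\nu$ we will prescribe one contract $\DC(x)$ with $x\in X(\nu)$. If the seller deploys it, play proceeds as follows. The buyer reports truthfully and never declines, except that the low type declines under $\DC(0)$ and after having reported $H$. The seller retains the contract until it expires. Her belief is $1$ after exposure or a refusal of $\DC(0)$, and it is $0$ after any other expiry. At beliefs $1$ and $0$, the prescribed contracts offer the good at once at $H$ and $L$, respectively.

The buyer's behavior is optimal. The high type gets $\Delta x$ from either report and nothing from exposure. The low type never faces a price below $L$.

The seller's payoff is $\pi(\nu)$. In period $t\in\{1,\dots,n\}$ the odds are $a(x_t)$, and by \eqref{eq:K} retaining the contract loses $K(x_t)=\Lambda_\infty(a(x_t))$ relative to the full surplus. So her continuation payoff always equals $\pi$ at her current belief.

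\medskip\noindent\textbf{Step 2: Other contracts.}
Suppose she deploys any other contract. Consider the auxiliary game that follows this contract until a sale, an expiry, or her decision to exit. To each public history $h$ attach a number $x_h\in[0,1]$. Expiry or exit at $h$ gives her $\pi(\nu_h)$, where $\nu_h$ is her belief. It gives the high type $\Delta x_h$ and the low type zero.

This game has countably many information sets, each finite and with finitely many actions. For $\epsilon\in(0,1)$, restrict behavior strategies to put probability at least $\epsilon/J$ on each of the $J$ actions at an information set. Beliefs are then continuous functions of the buyer's strategy alone, because the seller's moves are public. Continuation payoffs are continuous in the product topology, by discounting and bounded prices.

Map strategies and $(x_h)$ to the restricted one-step best replies at each information set and to the sets $X(\nu_h)$. By Glicksberg (1952), a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values. These conditions hold here.

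Let $\epsilon\to0$ along a sequence on which all strategies, beliefs and $x_h$ converge. In the limit, Bayes' rule holds wherever it applies, $x_h\in X(\nu_h)$, and no one-step deviation is profitable. Use this limit as the continuation play, with $\DC(x_h)$ prescribed at $h$ and deployed upon expiry or exit. By Step 1, the terminal payoffs of the auxiliary game are then the true continuation payoffs.

\medskip\noindent\textbf{Step 3: Verification.}
Prescribe any $x\in X(\mu)$ at date zero and apply Steps 1 and 2 recursively. Payoffs are bounded and discounted, so the one-shot deviation principle applies. In particular, the buyer's strategy is optimal.

At every history the seller earns at least $\pi$ at her current belief, which is what the prescribed contract would give her. The proof of Lemma \ref{lem:cap} uses only the buyer's optimality, Bayes' rule and this floor. It therefore shows that no deployment gives her more than $\pi(\nu)$ at a belief $\nu<1$. At $\nu=1$ she cannot earn more than $H$, because the buyer's payoff is nonnegative. Her replies and retention decisions are optimal by Steps 1 and 2. So she has no profitable one-shot deviation, and the assessment is an equilibrium.
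\end{proof}

\subsection{Proofs for Section \ref{sec:limit}}
\begin{proof}[Proof of Proposition \ref{prop:limit}]
Write $\Psi[k](x)$ for the right side of \eqref{eq:k}. Recursion \eqref{eq:K} reads
\[
K(\delta x)-K(x)=(1-\delta)\Psi[K](x),\qquad\text{and}\qquad \Psi[K](x)\le L+\frac{HK(x)}{\Delta x}.
\]
Iterating this bound shows that the functions $K$, for $\delta\ge1/2$, are uniformly bounded on each interval $[\underline x,1]$ with $\underline x>0$. Being convex and decreasing, they are also uniformly Lipschitz on each such interval. Summing the recursion along the grid $\{\delta^j\}$ shows that every locally uniform limit point as $\delta\to1$ satisfies
\[
k(x)=\int_x^1\Psi[k](s)\,\frac{ds}{s}.
\]
On $[\underline x,1]$ we have $|\Psi[k](s)-\Psi[\tilde k](s)|\le\bigl(1+2H/(\Delta\underline x)\bigr)\sup_{[s,1]}|k-\tilde k|$. Gronwall's inequality makes the solution unique, so $K\to k$ locally uniformly.

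The limit $k$ is convex with $k'(1)=-L$, so $k(y)\ge L(1-y)$. Taking $y=1$ in \eqref{eq:k} gives
\begin{equation}\label{eq:ode}
-xk'(x)\ge L+(L/\Delta)k(x).
\end{equation}
Hence $k\ge k_0$, where $k_0(x)=\Delta(x^{-L/\Delta}-1)$ solves \eqref{eq:ode} with equality. In particular $k$ diverges at zero. Optimal speeds therefore stay bounded away from zero as $\delta\to1$, and $\pi(\mu)\to\pi^*(\mu)$.

\medskip\noindent\textbf{Part 1.}
The objective defining $\pi^*$ is concave. At $x=1$ it equals $L$ and has derivative $L-\mu H$. So $\pi^*(\mu)>L$ exactly when $\mu>L/H$. In that case $k(x)\ge L(1-x)$ bounds the objective by $\mu H+(L-\mu H)x<\mu H$.

\medskip\noindent\textbf{Part 2.}
If $k(x)\le L$, then $k(x)-k(y)\le k(x)-L(1-y)\le yk(x)$, so \eqref{eq:ode} holds with equality. Thus $k=k_0$ wherever $k_0\le L$. For $z>L/\Delta$, the unique minimizer of $\Delta zx+k_0(x)$ is $x^*=(L/(\Delta z))^{\Delta/H}$, and the minimum is $H(\Delta z/L)^{L/H}-\Delta$. We have $k_0(x^*)\le L$ if and only if $z\le\bar z$. In that case $x^*$ also minimizes $\Delta zx+k(x)$, and \eqref{eq:closed} follows.

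\medskip\noindent\textbf{Part 3.}
If $k(x)>L$, a value of $y$ slightly below one makes \eqref{eq:ode} strict. So $k>k_0$ wherever $k_0>L$, which includes $x^*$ when $z>\bar z$. Since $k\ge k_0$ everywhere and $x^*$ is the unique minimizer for $k_0$, the payoff is strictly below \eqref{eq:closed}.

By \eqref{eq:ode}, $x^{L/\Delta}k(x)$ is decreasing, so $k(2x)\le2^{-L/\Delta}k(x)$ for $x\le1/2$. Taking $y=2x$ in \eqref{eq:k} for the lower bound,
\[
\Bigl(\frac{H(1-2^{-L/\Delta})}{2\Delta x}-1\Bigr)k(x)\le-xk'(x)\le L+\frac{H}{\Delta x}\,k(x).
\]
Integrating gives constants $0<c<C$ such that $e^{c/x}\le k(x)\le e^{C/x}$ for small $x$. Let $\ell=\log\frac1{1-\mu}$, and note that
\[
H-\pi^*(\mu)=\min_{0<x\le1}\bigl\{\mu\Delta x+e^{-\ell}(\Delta+k(x))\bigr\}.
\]
For large $\ell$, the choice $x=2C/\ell$ makes this expression $O(1/\ell)$. Any $x\le c/\ell$ makes it at least $1$, and any larger $x$ makes it at least $\mu\Delta c/\ell$. The shortfall is therefore of exact order $1/\ell$.
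\end{proof}
\end{document}
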